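\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\N}{\mathbf{N}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\begin{abstract}
We show that the weighted volume preserving flow of Hu and Li deforms every graph to a slice in every warped product with closed base and $\phi,\phi'>0$. This removes the condition $(\phi')^2\ge\phi\phi''$ from a theorem of Pan and Yang. We also show that the flow can destroy static convexity. Nevertheless, both of their weighted geometric inequalities hold without static convexity and without closeness to a slice. In a static rotationally symmetric space with $\phi''\ge0$, the weighted isoperimetric inequality holds for all domains exactly when $|(\phi')^2-\phi\phi''|\le\phi'$. For nonnegative mass, the weighted Minkowski inequality holds for all convex graphs, and for all mean convex graphs if the scalar curvature is nonpositive.
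\end{abstract}

\title[Weighted geometric inequalities without static convexity]{A locally constrained flow and weighted geometric inequalities without static convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $\N=[r_0,\bar r)\times\Sn$ carry the metric
\begin{equation}\label{metric}
\bar g=dr^2+\phi^2(r)\sigma,\qquad \phi,\phi'>0,
\end{equation}
where $\sigma$ is the round metric, of total area $\omega_n$. This paper concerns the flow
\begin{equation}\label{flow}
\partial_tX=\Big(n-\frac{uH}{\phi'}\Big)\nu,\qquad u=\langle\phi\,\partial_r,\nu\rangle,
\end{equation}
of graphs over $\Sn$, and the inequalities associated with it. Here $\nu$ is the outer unit normal and $H$ is the mean curvature.

Write $S(r)=\{r\}\times\Sn$ and $B(r)=[r_0,r]\times\Sn$. We identify $(r,\theta)$ with $x=\phi(r)\theta\in\mathbb R^{n+1}$. By a \emph{domain} with boundary $M$ we mean a set $\Omega=K\cap\N$ with $M=\partial K$, where $K$ is a smooth compact region, possibly disconnected, and
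$\{|x|\le\phi(r_0)\}\subset K\subset\{|x|<\phi(\bar r)\}$. The region between $S(r_0)$ and a graph is an example. Set
\[
V_\phi^\alpha(\Omega)=\int_\Omega(\phi')^\alpha\,d\mathrm{vol},\qquad
A_{0,\phi}(M)=\int_M\phi'\,d\mu,\qquad
A_{1,\phi}(M)=\int_M\phi'H\,d\mu .
\]
Let $r_{(\alpha)}$ be defined by $V^\alpha_\phi(B(r_{(\alpha)}))=V^\alpha_\phi(\Omega)$, and put $r_*=r_{(1)}$.

For $n\ge2$, the space $\N$ is static with potential $\phi'$ if and only if its scalar curvature is a constant $-n(n+1)\kappa$ (see \cite[\S2.3]{PY}). Equivalently,
\begin{equation}\label{static}
(\phi')^2=1+\kappa\phi^2-2m\phi^{1-n}
\end{equation}
for a constant $m$, the mass. For $m>0$ this gives the Schwarzschild ($\kappa=0$), anti-de Sitter--Schwarzschild ($\kappa>0$) and de Sitter--Schwarzschild ($\kappa<0$) metrics. A hypersurface is \emph{static convex} if $h_{ij}\ge\frac{u\phi''}{\phi\phi'}g_{ij}$, a condition that goes back to Brendle and Wang \cite{BW}.

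Hu and Li \cite{HL} introduced \eqref{flow} in hyperbolic space, as a weighted version of the flow of Guan and Li \cite{GL15} (see also \cite{GLW}). Pan and Yang extended their work as follows.

\begin{thmA}[{\cite[Theorems 1.4, 1.11 and Corollary 1.13]{PY}}]\
\begin{enumerate}
\item[(i)] If $(\phi')^2-\phi\phi''\ge0$, then \eqref{flow} deforms every smooth graph exponentially fast to $S(r_*)$.
\end{enumerate}
Let $\N$ be static with $\phi''>0$ and $0\le(\phi')^2-\phi\phi''\le1$. Let $M\subset B(R)$ be a static convex graph with $|Dr|^2\le\varepsilon\phi^2$, where $\varepsilon>0$ is small depending on $\N$ and $R$. Then
\begin{enumerate}
\item[(ii)] the flow starting from $M$ stays static convex;
\item[(iii)] $A_{i,\phi}(M)\ge A_{i,\phi}(S(r_{(\alpha)}))$ for $\alpha\le1$, if $i=0$ and $n\ge2$, or if $i=1$ and $n\ge3$.
\end{enumerate}
\end{thmA}

Our first result is that (i) needs no curvature hypothesis, either on $\phi$ or on the base.

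\begin{thm}\label{T1}
In \eqref{metric}, replace $(\Sn,\sigma)$ by any closed connected Riemannian manifold $(\Sigma^n,\sigma)$, $n\ge1$, with first positive eigenvalue $\lambda_1$. For every continuous graph $M_0$, the flow \eqref{flow} has a unique graphical solution which is continuous for $t\in[0,\infty)$ and smooth for $t>0$. It is smooth up to $t=0$ if $M_0$ is smooth. Moreover,
\[
|Dr|\le C\Big(1+\frac1t\Big)\quad(t>0),\qquad
\|r(\cdot,t)-r_*\|_{C^k}\le C_k\exp\Big(-\frac{\lambda_1t}{(\phi\phi')(r_*)}\Big)\quad(t\ge1),
\]
where $C$ depends only on $\N$ and on the extreme values of $r$ on $M_0$.
\end{thm}

Whether (ii) holds without the gradient restriction was left open in \cite{PY}. It does not.

\begin{thm}\label{T2}
Let $n\ge2$. Outside any slice of the Schwarzschild manifold there is a smooth static convex graph whose evolution by \eqref{flow} fails to be static convex for all small $t>0$.
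\end{thm}

So the method of \cite{PY} does not reach general static convex domains. We prove (iii) by other means, and for much larger classes of domains.

\begin{thm}\label{T3}
Let $n\ge2$, and let $\N$ be static and not flat, with $\phi''\ge0$. The inequality
\begin{equation}\label{iso}
A_{0,\phi}(M)\ge A_{0,\phi}(S(r_*))
\end{equation}
holds for all domains if and only if
\begin{equation}\label{stab}
|(\phi')^2-\phi\phi''|\le\phi'\quad\text{on }[r_0,\bar r).
\end{equation}
In that case equality holds only for slices.
\end{thm}

In the Schwarzschild manifold, \eqref{stab} reads $\phi^{n-1}\ge\frac{(n+1)^2}{2n}m$. For $n=2$ this is the exterior of the Buchdahl radius $9m/4$, while Theorem A requires $\phi\ge3m$.

\begin{thm}\label{T4}
Let $n\ge2$, and let $\N$ be static and not flat, with $\phi''\ge0$ and $m\ge0$. Let $M$ be a smooth graph. Assume that $H\ge0$ if $\kappa\ge0$, and that $h_{ij}\ge0$ if $\kappa<0$. Then
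\begin{equation}\label{mink}
A_{1,\phi}(M)\ge A_{1,\phi}(S(r_*)),
\end{equation}
with equality only for slices.
\end{thm}

\begin{cor}\label{C5}
In \eqref{iso} and \eqref{mink}, $r_*$ may be replaced by $r_{(\alpha)}$ for any $\alpha\le1$. In particular, Theorem A(iii) holds for all $n\ge2$ and all static convex graphs, with no restriction on the gradient.
\end{cor}

\begin{rem}
Inequality \eqref{mink} fails near any slice on which $\phi''<0$; see Remark \ref{nec}. We do not know whether mean convexity suffices in Theorem \ref{T4} when $\kappa<0$.
\end{rem}

In hyperbolic space, \eqref{iso} is due to Scheuer and Xia \cite{SX} for horo-convex domains, to Hu and Li \cite{HL} for static convex domains, and to Li and Xu \cite{LX} in general. Li and Xu also obtained an inequality with an additional bulk integral for graphs in the region $\{\phi'\ge1\}$ of anti-de Sitter--Schwarzschild space. Our proof of Theorem \ref{T3} combines a variant of their splitting of the weighted area with radial comparison maps in the spirit of Bray and Morgan \cite{BM}.

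Theorem \ref{T4} is new for $m>0$ and $\kappa\ne0$. For $m=0$ and $H>0$ it is proved in \cite{SX}, and for $\kappa=0$ it follows quickly from the work of Brendle, Hung and Wang \cite{BHW}. For $m,\kappa>0$, Scheuer and Xia showed that slices minimize $A_{1,\phi}(M)-2n\int_\Omega\phi'\phi''/\phi$ among mean convex graphs of given weighted volume. Since $\phi''/\phi$ is decreasing, \eqref{mink} is stronger. Our proof for $\kappa>0$ adapts the inverse mean curvature flow arguments of \cite{BHW,dLG}. For $\kappa<0$ we compare with a conformal round sphere. Recent work on weighted curvature integrals in space forms includes \cite{BH,Xu}.

Section \ref{S2} fixes notation and lists the results we quote. Theorems \ref{T1} and \ref{T2} are proved in \S\ref{S3} and \S\ref{S4}, and the inequalities in \S\ref{S5}.

\section{Preliminaries}\label{S2}

\subsection{Graphs}
Put $f=\phi'$. We use two further radial coordinates, $\gamma$ and $v$, given by
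\[
d\gamma=\frac{dr}{\phi},\qquad v=\frac{\phi^{n+1}}{n+1}.
\]
For radial functions, a subscript $\gamma$ denotes $d/d\gamma$ and a dot denotes $d/dv$. Thus $\phi_\gamma=\phi f$ and $\dot\phi=\phi^{-n}$. The values of $v$ at $r_0,r_*,\bar r$ are $v_0,v_*,\bar v$. Since $f\,d\mathrm{vol}=dv\,d\sigma$, for a graph $v_*$ is the mean value of $v$ over the base.

Let $D$ be the connection of $\sigma$. For a graph set $\omega=\sqrt{1+|D\gamma|^2}$ and $\cM=\dv(D\gamma/\omega)$. Then $u=\phi/\omega$, $d\mu=\phi^n\omega\,d\sigma$, and (see \cite{GLW,PY})
\begin{equation}\label{graph}
g_{ij}=\phi^2(\sigma_{ij}+\gamma_i\gamma_j),\qquad
h_{ij}=\frac\phi\omega\big(f(\sigma_{ij}+\gamma_i\gamma_j)-\gamma_{ij}\big),\qquad
H=\frac{nf}{\phi\omega}-\frac{\cM}{\phi}.
\end{equation}

\subsection{Static spaces}
Assume \eqref{static}, and define
\[
F=\phi^nf,\quad a=\phi^{n-1}f,\quad \chi=\phi^{n-1}f^2,\quad P=\phi^n\phi'',\quad
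\eta=f-\frac{\phi\phi''}{f},\quad c=(n+1)^2\kappa .
\]
A slice has $A_{0,\phi}=\omega_nF$ and $A_{1,\phi}=n\omega_n\chi$, and \eqref{stab} says that $|\eta|\le1$. Also $v_\gamma=a\phi^2$. Differentiating \eqref{static} gives
\begin{gather}
P=(n-1)m+\kappa\phi^{n+1}=(n-1)m+\frac{cv}{n+1},\qquad f\eta=1-(n+1)m\phi^{1-n},\label{P}\\
F\dot F=n\chi+P,\qquad \phi\dot F=(n+1)f-\eta,\qquad \frac{d}{dv}(F\dot F)=c+\frac{n(n-1)}{\phi^2},\label{F1}\\
\dot\chi=\frac{n-1}{\phi^2}+(n+1)\kappa,\qquad \phi\frac{d\chi}{d\phi}=(n-1)\chi+2P,\label{chi}\\
a_\gamma=(n-1)\chi+P,\qquad a_{\gamma\gamma}=\big((n-1)^2+n(n+1)\kappa\phi^2\big)a.\label{a}
\end{gather}
Consequently
\begin{equation}\label{F2}
\phi^2\dot F^2-\eta^2=(n+1)\big((n+1)f^2-2f\eta\big)=n^2-1+c\phi^2 .
\end{equation}
If $\phi''\ge0$, then $\eta\le f$, so that $\phi\dot F\ge nf$ and $\phi^2\dot F^2\ge\eta^2$.

\subsection{Known results}
Let $n\ge2$. We shall use the following facts.

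\begin{enumerate}
\item[(K1)] Let $\kappa=1$ and $m>0$, and let $M$ be a graph with $H>0$ in the anti-de Sitter--Schwarzschild manifold. Then $n\int_Mf/H\,d\mu\ge\omega_n\phi(r_*)^{n+1}$ \cite{Br}. The flow $\partial_tX=\nu/H$ starting from $M$ exists for all time and consists of graphs with $H>0$. Along it $\min r\to\infty$, $D\gamma\to0$ and $h^i_j\to\delta^i_j$ uniformly \cite[\S\S3--4]{BHW}.
\item[(K2)] If $\kappa=0$ and $m>0$, every graph with $H>0$ satisfies
$A_{1,\phi}(M)\ge n\omega_n\big((|M|/\omega_n)^{(n-1)/n}-2m\big)$ \cite[\S1]{BHW}.
\item[(K3)] Every smooth $y>0$ on $\Sn$ satisfies
\[
\frac1{\omega_n}\int_{\Sn}\Big(y^{n-1}+\frac{n-1}{n}y^{n-3}|Dy|^2\Big)\ge\Big(\frac1{\omega_n}\int_{\Sn}y^{n+1}\Big)^{\frac{n-1}{n+1}}.
\]
This is \cite[Theorem 4]{Be} for $y^{(n-1)/2}$, with exponent $2(n+1)/(n-1)$.
\item[(K4)] Among smooth convex bodies of given volume in a round $(n+1)$-sphere, geodesic balls have the least total mean curvature. This is the case $k=1$ of the inequalities between the quermassintegrals $\mathcal A_k$ and $\mathcal A_{k-2}$ in \cite{CS}; see also \cite{LWZ}.
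\end{enumerate}

\section{Long time existence and exponential convergence}\label{S3}

In this section the base $\Sigma$ is arbitrary and we assume only $\phi,\phi'>0$. By \eqref{graph}, the flow is equivalent to
\begin{equation}\label{scalar}
\partial_t\gamma=p\,\cM+q\,(\omega-\omega^{-1}),\qquad p=\frac1{\phi f},\quad q=\frac n\phi .
\end{equation}
In the variable $v$ this becomes
\begin{equation}\label{divform}
\partial_tv=\dv\Big(\frac{Dv}{W}\Big),\qquad W=\frac\omega p=\phi f\omega .
\end{equation}

\subsection{$C^0$ estimate}
The difference of two smooth solutions of \eqref{scalar} solves a linear parabolic equation, so ordered solutions remain ordered. Constants are solutions. Hence $\gamma$ stays between its initial minimum and maximum.

\subsection{$C^1$ estimate}
We apply the maximum principle to $W$ instead of $|D\gamma|$. With this choice all terms containing $\cM$ cancel.

\begin{prop}\label{C1}
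For a smooth solution of \eqref{scalar} there is a constant $C$, depending only on $\N$ and the initial range of $r$, such that
\[
W\le\max\{C,\max W(\cdot,0)\},\qquad W\le C(1+t^{-1}).
\]
\end{prop}

\begin{proof}
Let $\xi=D\gamma/\omega$ and $A=\omega^{-1}(I-\xi\otimes\xi)>0$. Then $D\xi=A\,D^2\gamma$ and $D_\xi\xi=A\,D\omega$. By the Ricci identity,
\[
\dv(A\,D\omega)=\langle\xi,D\cM\rangle+\tr\big((A\,D^2\gamma)^2\big)+\Ric_\sigma(\xi,\xi),
\]
and the trace is nonnegative. Since $\omega=pW$ and $A\,D\gamma=\omega^{-2}\xi$, we have
\[
A\,D\omega=pA\,DW+\frac{p_\gamma}{p^2W}\,\xi .
\]
At a spatial maximum of $W$ it follows that
\[
p\langle\xi,D\cM\rangle\le\frac{p_\gamma}{\omega}\cM+p^2\Big(\frac{p_\gamma}{p^2}\Big)_{\!\gamma}|\xi|^2-p\Ric_\sigma(\xi,\xi),
\qquad \langle\xi,D\omega\rangle=\frac{p_\gamma}{p}|D\gamma|^2 .
\]
On the other hand, \eqref{scalar} gives
\begin{align*}
\partial_t\omega&=p\langle\xi,D\cM\rangle+p_\gamma(\omega-\omega^{-1})\cM+q_\gamma|\xi|^2|D\gamma|^2+q(1+\omega^{-2})\langle\xi,D\omega\rangle,\\
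p\,\partial_tW&=\partial_t\omega-p_\gamma\omega\cM-\frac{qp_\gamma}{p}|D\gamma|^2 .
\end{align*}
Combining these, at the maximum point,
\[
p\,\partial_tW\le|\xi|^2\Big(q_\gamma|D\gamma|^2+p^2\Big(\frac{p_\gamma}{p^2}\Big)_{\!\gamma}+\frac{qp_\gamma}{p}\Big)-p\Ric_\sigma(\xi,\xi).
\]
Here $|\xi|^2=1-\omega^{-2}$ and $q_\gamma=-nf/\phi<0$. By the $C^0$ estimate there is a constant $C$ such that $\partial_tW\le-W^2/C$ at every spatial maximum with $W\ge C$. Both bounds follow by comparison with the ordinary differential equation.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Suppose first that $M_0$ is smooth. By Proposition \ref{C1}, \eqref{divform} is a uniformly parabolic quasilinear equation in divergence form, with bounded gradient. The H\"older gradient estimate and Schauder theory \cite{Lie} give existence for all time. They also bound all derivatives for $t\ge t_0>0$ in terms of $t_0$ and the initial range of $r$.

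By \eqref{divform}, the mean value $v_*$ of $v$ is conserved, and
\begin{equation}\label{energy}
\frac d{dt}\int_\Sigma(v-v_*)^2=-2\int_\Sigma\frac{|Dv|^2}{W}\le-\frac{2\lambda_1}{\max W}\int_\Sigma(v-v_*)^2 .
\end{equation}
So $v\to v_*$ exponentially in $L^2$, and by interpolation in every $C^k$. In particular, $\max W-(\phi f)(r_*)$ decays exponentially. Returning to \eqref{energy}, we obtain the stated rate in $L^2$. Interior estimates on unit time intervals for \eqref{divform}, regarded as a linear equation for $v-v_*$, give the same rate in $C^k$.

Now let $M_0$ be continuous, and extend $\phi$ slightly below $r_0$. Choose smooth graphs strictly above and strictly below $M_0$ which converge to it monotonically and uniformly, and let $v_j^\pm$ be their evolutions. The integral $\int_\Sigma(v_j^+-v_j^-)$ is independent of $t$ and tends to $0$. By the estimates above, both sequences converge smoothly for $t>0$ to one solution. It lies between $v_j^-$ and $v_j^+$, so it attains the initial data continuously. Any other solution lies between $v_j^-$ and $v_j^+$ for small $t>0$, and hence for all $t$. This proves uniqueness. \qed

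\section{Loss of static convexity}\label{S4}

\subsection{The flow in the variable $1/\phi$}
Let $\kappa=0$ and $m>0$. For a graph set
\begin{gather*}
w=\phi^{-1},\qquad \tau=(n+1)mw^{n-1},\qquad G=w^2-2mw^{n+1},\\
E=G+|Dw|^2,\qquad z=|Dw|^2/E,\qquad B=D^2w+(1-\tau)w\,\sigma .
\end{gather*}
We have $w_\gamma=-\sqrt G$ and $w_{\gamma\gamma}=(1-\tau)w=\eta\sqrt G$. Therefore $E=G\omega^2$, $E_i=2B_{ij}w^j$, and
\[
B_{ij}=\sqrt G\,\big(\eta(\sigma_{ij}+\gamma_i\gamma_j)-\gamma_{ij}\big).
\]
By \eqref{graph}, the graph is static convex if and only if $B\ge0$. Tracing the last identity with $\sigma^{ij}-\omega^{-2}\gamma^i\gamma^j$, we rewrite \eqref{scalar} as
\begin{equation}\label{wflow}
\partial_tw=UY+\mathcal R(w,E),\qquad U=\frac{w^2}{\sqrt E},\qquad Y=\tr B-\frac{B(Dw,Dw)}{E},
\end{equation}
where $\mathcal R$ is a smooth function of two variables.

\subsection{Proof of Theorem \ref{T2}}
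\emph{Step 1: the initial hypersurface.}
Let $1/y$ be the radial function of a Euclidean ball which contains the origin close to its boundary. Then $D^2y+y\sigma>0$, and $|Dy|^2/(y^2+|Dy|^2)>1/3$ at some point $o\in\Sn$. A sufficiently small multiple $\bar w$ of $y$ thus defines a graph outside the given slice, with $B>0$ and $z(o)>1/3$. Choose an orthonormal basis at $o$ with $D\bar w=\ell e_2$.

Given $\Lambda\ge1$, choose a smooth function $w$ near $o$ with the same value and gradient at $o$ as $\bar w$, and such that at $o$
\[
B=\mathrm{diag}(0,\Lambda,1,\dots,1),\qquad B_{ij;k}=n\tau(w_i\sigma_{jk}+w_j\sigma_{ik}),\qquad B_{11;kl}+B_{11;lk}=4C_0\delta_{kl},
\]
where $C_0=1+(n\tau\ell)^2$. The second condition can be met because it prescribes a totally symmetric derivative for the Codazzi tensor $D^2w+w\sigma=B+\tau w\sigma$. The third is met by adding a quartic polynomial. In normal coordinates and a radially parallel frame,
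\[
B_{11}=C_0|x|^2+O(|x|^3),\qquad B_{1j}=n\tau\ell\,\delta_{2j}x_1+O(|x|^2)\quad(j\ge2).
\]
Hence $B>0$ in a punctured neighbourhood of $o$.

To extend $w$, let $\zeta$ be smooth on $\Sn\setminus\{o\}$ and equal to $|x|$ near $o$. Its Hessian is bounded below. So for a fixed small $\delta>0$ and all $\epsilon\in(0,1)$, the function $w_\epsilon=\bar w+\delta(\zeta-\epsilon)$ has $B>0$ away from $o$. Since $w-\bar w=O(|x|^2)$, for small $\epsilon$ we have $w>w_\epsilon$ on $\{|x|\le\epsilon/2\}$ and $w<w_\epsilon$ on $\{2\epsilon\le|x|\le3\epsilon\}$. Take a regularized maximum of $w$ and $w_\epsilon$ on $\{|x|\le3\epsilon\}$, and continue it by $w_\epsilon$. Its Hessian dominates a convex combination of the two Hessians, and both functions have $B>0$ on the transition annulus. A fine enough regularization therefore yields a smooth static convex graph which agrees with $w$ near $o$.

\emph{Step 2: the evolution at $o$.}
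All quantities are now evaluated at $(o,0)$, and $O(1)$ denotes terms that stay bounded as $\Lambda\to\infty$. We have $w_1=E_1=U_1=0$, $w_{1j}=0$ for $j\ge2$, and
\[
w_{11}=-(1-\tau)w,\qquad E_{11}=2n\tau zE,\qquad U_{11}=-\big(2(1-\tau)+n\tau z\big)U .
\]
A diagonal Codazzi tensor $T$ on $\Sn$ satisfies $T_{kk;11}=T_{11;kk}+T_{kk}-T_{11}$. With $T=B+\tau w\sigma$ this gives $B_{kk;11}=(1+n\tau)B_{kk}+O(1)$. Hence
\[
\big(B(Dw,Dw)\big)_{11}=\ell^2B_{22;11}+2\Lambda\ell B_{21;1}+O(1)=(1+3n\tau)\ell^2\Lambda+O(1),
\]
and so
\[
Y=(1-z)\Lambda+O(1),\qquad Y_{11}=(1-z)(1+n\tau-2n\tau z)\Lambda+O(1).
\]
The term $\mathcal R$ in \eqref{wflow} contributes only $O(1)$. We conclude that
\[
\partial_tB_{11}=(\partial_tw)_{11}+(1-n\tau)\partial_tw=U(1-z)\,\tau\,(2-3nz)\,\Lambda+O(1).
\]
Since $1/3<z<1$ and $n\ge2$, this is negative for large $\Lambda$. As $B_{11}(o,0)=0$, the theorem follows. \qed

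\section{The weighted geometric inequalities}\label{S5}

\subsection{The weighted area}
Let $(\nu_0,\nu_1)\in\mathbb R\times T\Sn$ and $dS$ be the outer unit normal and the area element of $M$ in the product metric $dv^2+\sigma$. For a positive function $\Phi(v)$ define
\[
\mathcal P_\Phi(M)=\int_M\sqrt{\Phi^2\nu_0^2+\phi^{-2}|\nu_1|^2}\,dS .
\]
Since $f\,d\mathrm{vol}=dv\,d\sigma$ and $|dv|_{\bar g}=F$, we have $A_{0,\phi}=\mathcal P_F$.

\begin{lem}\label{comp}
Let $ds^2+\sn^2(s)\sigma$ be the metric of $\mathbb R^{n+1}$ or of a round sphere in polar coordinates. Let $\Phi>0$ be continuous and nondecreasing on $[v_0,\bar v)$, and let $\psi>0$ be a constant. Let $s(v)$ be continuous, strictly increasing and piecewise smooth, smooth near $v_*$, with $\tilde\phi:=\sn(s)>0$. Put $j=\psi\tilde\phi^n\dot s$, and assume that
\begin{enumerate}
\item[(a)] $\psi\tilde\phi^n\le\Phi$, with equality at $v_*$;
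\item[(b)] $j/\tilde\phi<1/\phi$ except at finitely many points;
\item[(c)] $j\le j(v_*)$ for $v\le v_*$, and $j\ge j(v_*)$ for $v\ge v_*$.
\end{enumerate}
Then $\mathcal P_\Phi(M)\ge\omega_n\Phi(v_*)$, with equality only if $M=S(r_*)$.
\end{lem}

\begin{proof}
For $b\ge v_*$ let $T_b(v,\theta)=(s(\min\{v,b\}),\theta)$. Let $K_b$ be the union of the ball $\{s\le s(v_0)\}$ and $T_b(\Omega\cap\{v\le b\})$, and let $B_*=\{s\le s(v_*)\}$. Then $K_{v_*}\subset B_*$. For $b=\max_Mv$, condition (c) gives
\[
\psi\big(|K_b|-|B_*|\big)=\int\big(j-j(v_*)\big)\big(\mathbf 1_\Omega-\mathbf 1_{B(r_*)}\big)\,dv\,d\sigma\ge0 .
\]
So $|K_b|=|B_*|$ for some $b$. Every outward ray from a point of $\Omega$ meets $M$, and hence $\partial K_b\subset T_b(M)$.

On $\{v<b\}$, the Jacobian of $T_b|_M$ multiplied by $\psi$ equals
\[
\sqrt{\psi^2\tilde\phi^{2n}\nu_0^2+(j/\tilde\phi)^2|\nu_1|^2}.
\]
On $\{v\ge b\}$ it equals $\psi\tilde\phi^n(b)|\nu_0|\le\Phi|\nu_0|$ almost everywhere. The area formula and the isoperimetric inequality of the model now give
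\[
\mathcal P_\Phi(M)\ge\psi|\partial K_b|\ge\psi|\partial B_*|=\omega_n\Phi(v_*).
\]
If equality holds, (b) forces $\nu_1\equiv0$, so $M$ is a union of slices. The outermost one contributes at least $\omega_n\Phi(v_*)$, so there is no other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{F1} and \eqref{F2}, $\phi^2F\ddot F=-(n-1+\eta^2)$. If $y$ is a first spherical harmonic, the graph $v=v_*+\epsilon y$ therefore has
\[
A_{0,\phi}=\int_{\Sn}\sqrt{F^2+\phi^{-2}|Dv|^2}
=\omega_nF(v_*)+\epsilon^2\,\frac{1-\eta^2}{2\phi^2F}(v_*)\int_{\Sn}y^2+O(\epsilon^3).
\]
So \eqref{stab} is necessary. Assume from now on that $|\eta|\le1$. We may suppose that $v_*>v_0$, since otherwise $M=S(r_0)$.

\smallskip
\emph{Case 1: $c\ge0$.} Define
\[
L=\sqrt c\,\Big(v-v_0+\frac{F(v_0)}{\dot F(v_0)}\Big),\qquad \Phi^2=F^2-L^2 .
\]
At $v_0$ we have $\Phi^2=\vartheta F^2$ and $\Phi\dot\Phi=\vartheta F\dot F$, where by \eqref{F2}
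\[
\vartheta=1-\frac c{\dot F^2}=\frac{n^2-1+\eta^2}{\phi^2\dot F^2}>0 .
\]
By \eqref{F1}, $\frac{d^2}{dv^2}\Phi^2=2n(n-1)\phi^{-2}$. Thus $\Phi$ is positive and increasing, and $\Phi\dot\Phi=n\phi^{n-1}-c_1$ for a constant $c_1$. Since $\phi\dot F\ge nf$, at $v_0$ we have
\[
\Phi\dot\Phi=(n^2-1+\eta^2)\,\phi^{n-1}\frac{f}{\phi\dot F}\le n\phi^{n-1}.
\]
Equality would force $f=\eta=1$ at $v_0$, that is, $m=\kappa=0$. So $c_1>0$.

The function $n^2\Phi^2-\phi^2(\Phi\dot\Phi)^2$ equals $(1-\eta^2)\Phi^2\ge0$ at $v_0$, and its derivative is $2c_1\phi^{1-n}\Phi\dot\Phi>0$. Hence
\begin{equation}\label{slope}
\dot\Phi<n/\phi\qquad\text{for }v>v_0 .
\end{equation}
We apply Lemma \ref{comp} in $\mathbb R^{n+1}$ with $\psi=1$ and $s=\Phi^{1/n}$. Condition (a) is an equality, and (b) is \eqref{slope}. Condition (c) holds because $j=\frac1n\Phi^{1/n}\dot\Phi$ and
\[
n\Phi^{1-1/n}\frac{dj}{dv}=\Phi\ddot\Phi+\frac{\dot\Phi^2}{n}=\frac{n-1}{n}\Big(\frac{n^2}{\phi^2}-\dot\Phi^2\Big)\ge0 .
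\]
Therefore $\mathcal P_\Phi(M)\ge\omega_n\Phi(v_*)$. As $L$ is affine, the divergence theorem gives $\int_ML\nu_0\,dS=\omega_nL(v_*)$. By the triangle inequality for $\mathbb R^2$-valued integrals,
\[
A_{0,\phi}(M)^2\ge\mathcal P_\Phi(M)^2+\Big(\int_ML\nu_0\,dS\Big)^2\ge\omega_n^2F(v_*)^2,
\]
with equality only for $M=S(r_*)$.

\smallskip
\emph{Case 2: $c<0$.} Now $m>0$ by \eqref{P}, so $\eta\le f<1$. Also $f(1+\eta)=f+1-(n+1)m\phi^{1-n}$ is strictly increasing. Hence $|\eta|<1$ for $v>v_0$.

We take $\Phi=F$ and use the sphere of radius $R=n/\sqrt{-c}$, so that $\tilde\phi=R\sin(s/R)$. Write $\tilde F=\psi\tilde\phi^n$, and let a subscript $*$ denote evaluation at $v_*$. Choose $s_*\in(0,\pi R/2)$ with $\frac nR\cot\frac{s_*}R=\dot F_*$, and then $\psi$ with $\tilde F_*=F_*$. Near $v_*$ define $s$ by the equation $j=1$. Then
\begin{equation}\label{model}
\dot{\tilde F}=\frac{n\cos(s/R)}{\tilde\phi},\qquad
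\dot{\tilde F}^2=c+\frac{n^2}{\tilde\phi^2},\qquad
\frac d{dv}(\tilde F\dot{\tilde F})=c+\frac{n(n-1)}{\tilde\phi^2}\ge\frac cn .
\end{equation}
Comparing with \eqref{F2} at $v_*$, we find $1-n^{-2}\le\phi_*^2/\tilde\phi_*^2<1$. In particular,
\begin{equation}\label{psi}
\psi=f_*(\phi_*/\tilde\phi_*)^n\ge\Big(1-\frac1{2n}\Big)f_*\ge\frac34f_* .
\end{equation}
Let $(v_-,v_+)\subset(v_0,\bar v)$ be the maximal interval around $v_*$ on which this solution satisfies $\tilde\phi>\phi$. On it, $F^2-\tilde F^2$ is convex by \eqref{F1} and \eqref{model}, and it has a double zero at $v_*$. So $\tilde F\le F$, and (a) and (b) hold on $(v_-,v_+)$.

We claim that $v_+=\bar v$. If not, then $\tilde\phi=\phi$ at $v_+$, and there
\[
\phi^2\dot{\tilde F}^2=\phi^2\dot F^2+1-\eta^2\ge1 .
\]
If $\dot{\tilde F}(v_+)>0$, then at $v_+$ we have $n\dot{\tilde\phi}/\tilde\phi=\dot{\tilde F}/\tilde F>\dot F/F\ge n\dot\phi/\phi$. This is impossible, since $\tilde\phi>\phi$ just to the left of $v_+$. Hence $\phi\dot{\tilde F}\le-1$ at $v_+$, and \eqref{psi} gives
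\[
\tilde F\dot{\tilde F}(v_+)\le-\psi\phi(v_+)^{n-1}\le-\tfrac34f_*\phi_*^{n-1}.
\]
On the other hand, $P(v_+)\ge0$ and \eqref{P} give $c(v_+-v_*)\ge-(n+1)P_*$. Moreover $P=\phi^{n-1}f(f-\eta)\le\chi+f\phi^{n-1}$. By \eqref{model} and \eqref{F1},
\[
\tilde F\dot{\tilde F}(v_+)\ge n\chi_*+P_*-\frac{n+1}nP_*\ge-\frac1nf_*\phi_*^{n-1}.
\]
Since $n\ge2$, this is a contradiction, and the claim follows.

If $v_->v_0$, then $\tilde\phi=\phi$ at $v_-$, and $\beta:=\psi/f(v_-)\le1$. For $v\le v_-$ we define $s\in(0,\pi R/2)$ by $\tilde F=\beta F$. Then $s$ is continuous and increasing, (a) holds, and $\tilde\phi=\phi\,(f/f(v_-))^{1/n}\le\phi$. For $v_0<v<v_-$, \eqref{F2} yields
\[
n^2\cos^2(s/R)=n^2+c\tilde\phi^2\ge n^2+c\phi^2>\phi^2\dot F^2,
\qquad\text{so}\qquad
\frac j{\tilde\phi}=\frac{\beta\dot F}{n\cos(s/R)}<\frac1\phi .
\]
This is (b). It also gives $j<1$ on this interval, which proves (c). Lemma \ref{comp} completes the proof.
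\end{proof}

\subsection{The weighted mean curvature integral for $\kappa\ge0$}
By \eqref{graph} we have $fH\,d\mu=(n\chi-a\omega\cM)\,d\sigma$, where $\omega\cM=\Delta\gamma-\omega^{-2}\gamma^i\gamma^j\gamma_{ij}$. Integration by parts gives, for any $\kappa$,
\begin{equation}\label{A1}
A_{1,\phi}(M)=\int_{\Sn}\Big(n\chi+a_\gamma|D\gamma|^2+a\,\frac{\gamma^i\gamma^j\gamma_{ij}}{\omega^2}\Big).
\end{equation}
Write $\delta(M)=A_{1,\phi}(M)-n\omega_n\chi(r_*)$. This quantity does not depend on $r_0$.

\begin{rem}\label{nec}
For the graph $v=v_*+\epsilon y$, with $y$ a first spherical harmonic, \eqref{A1}, \eqref{chi} and \eqref{a} give
$\delta=\epsilon^2\frac{n\phi''}{f^2\phi^{n+2}}(r_*)\int y^2+O(\epsilon^3)$.
These graphs are convex for small $\epsilon$, so $\phi''\ge0$ is necessary in Theorem \ref{T4}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T4} for $\kappa\ge0$]
We work in the whole exterior region defined by \eqref{static}. Since $H>0$ at an outermost point of $M$, mean curvature flow for a short time approximates $M$ smoothly by graphs with $H>0$.

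Let $\kappa=0$. By approximation, (K2) holds for $M$. As $f<1$, the Euclidean isoperimetric inequality gives
\[
|M|=\int_{\Sn}\phi^{n-1}\sqrt{\phi^2+f^{-2}|D\phi|^2}\ge\omega_n\phi(r_*)^n,
\]
strictly unless $M$ is a slice. This proves the theorem in this case.

Let $\kappa>0$, and rescale so that $\kappa=1$. Suppose first that $H>0$. For $m=0$ the statement is proved in \cite{SX}, so let $m>0$, and let $M_t$ be the inverse mean curvature flow from (K1). The static equation gives $-\Delta_gf-f\,\overline{\Ric}(\nu,\nu)=Hf_\nu$. So a variation with normal speed $\mathcal F$ has
\begin{equation}\label{var}
\frac d{dt}A_{1,\phi}=\int_M\big(f(H^2-|h|^2)+2Hf_\nu\big)\mathcal F\,d\mu .
\end{equation}
Since $P$ is affine in $v$, we have $\int_Mf_\nu\,d\mu=\int_{\Sn}P=\omega_nP(r_*)$. Hence
\[
\frac d{dt}A_{1,\phi}(M_t)\le\frac{n-1}nA_{1,\phi}(M_t)+2\omega_nP(r_*),
\]
where $r_*=r_*(t)$ now refers to $M_t$. The weighted volume has derivative $\int f/H\,d\mu$, so (K1) gives $\frac d{dt}\phi(r_*)\ge\frac1n\phi(r_*)$. By \eqref{chi},
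\[
\frac d{dt}\,n\omega_n\chi(r_*)\ge(n-1)\omega_n\chi(r_*)+2\omega_nP(r_*).
\]
Thus $e^{-(n-1)t/n}\delta(M_t)$ is nonincreasing.

By (K1) and \eqref{graph}, $|D^2\gamma|=o(\phi)$ as $t\to\infty$. Since $P\ge\phi^{n+1}$ and $a=O(\phi^n)$, we have $a|D^2\gamma|\le P/2$ for large $t$. Now use $\chi=\phi^{n-1}+\phi^{n+1}-2m$ and $\chi|D\gamma|^2=\phi^{n-3}|D\phi|^2$. From \eqref{A1}, \eqref{a} and (K3) we obtain
\[
\delta(M_t)\ge\frac12\int_{\Sn}P|D\gamma|^2\ge0\qquad\text{for large }t .
\]
Therefore $\delta(M)\ge0$. If $\delta(M)=0$, then $M_t$ is a slice for large $t$, and so is $M$ by backward uniqueness for parabolic equations \cite{LM}.

For $H\ge0$ the inequality follows by approximation. For the equality case we argue as in \cite{GL09}. Small variations compactly supported in $\{H>0\}$ preserve mean convexity. If $\delta(M)=0$, then \eqref{var} shows that
\[
H^2-|h|^2+2Hf_\nu/f=n\dot\chi(v_*)>0\qquad\text{on }\{H>0\}.
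\]
So $H$ is bounded away from zero on this nonempty open set, which must be all of $M$. The previous case then applies.
\end{proof}

\subsection{The weighted mean curvature integral for $\kappa<0$}
Here $m>0$, and $P$ is strictly decreasing and positive on $\N$. Extend $\phi$ by \eqref{static} up to the radius $r_1$ at which $P=0$, and normalize $\gamma(r_1)=0$. Thus $\gamma<0$ on $\N$. Let a subscript $1$ denote evaluation at $r_1$. Then $0<f\le f_1<1$, and \eqref{static} and \eqref{P} give
\begin{equation}\label{r1}
(n+1)\kappa\phi_1^2=-(n-1)(1-f_1^2).
\end{equation}

With $\hat\phi=R/\cosh(\gamma-\gamma_e)$, the metric $\hat g=\hat\phi^2(d\gamma^2+\sigma)$ is that of a round sphere of radius $R$. Set
\[
\hat f=\hat\phi_\gamma/\hat\phi=\tanh(\gamma_e-\gamma),\qquad \hat a=\hat\phi^{n-1},\qquad \hat\chi=\hat a\hat f .
\]
Choose $\gamma_e>0$ and $R$ so that $\hat f=f$ and $\hat a=a$ at $\gamma=0$. By \eqref{a}, also $\hat a_\gamma=a_\gamma$ there.

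\begin{lem}\label{ode}
Let $b=\hat a-a$. For $\gamma<0$ we have $\hat f>f$, $b\ge0$ and $b_\gamma+fb\le0$.
\end{lem}

\begin{proof}
We have $\hat f>f_1\ge f$, and hence $\hat\phi/\hat\phi_1\le\phi/\phi_1$. Put $C=n(n-1)(1-f_1^2)$. By \eqref{a}, \eqref{r1} and the formula for $\hat\phi$,
\[
\frac{a_{\gamma\gamma}}a=(n-1)^2-C\frac{\phi^2}{\phi_1^2}\le(n-1)^2-C\frac{\hat\phi^2}{\hat\phi_1^2}=\frac{\hat a_{\gamma\gamma}}{\hat a}.
\]
So the Wronskian $Z=a_\gamma\hat a-a\hat a_\gamma$ is nonincreasing, and it vanishes at $0$. Since $(b/a)_\gamma=-Z/a^2$, we obtain
\[
0\le\frac ba\le Z\int_\gamma^0a^{-2}.
\]
Let $Q=a_\gamma+fa=n\chi+P$. Then $a(b_\gamma+fb)=Qb-Z$, so it remains to show that $aQ\int_\gamma^0a^{-2}\le1$.

Put $T=-\kappa\phi^{n+1}>0$. From \eqref{P} and \eqref{chi},
\[
-\Big(\frac P{a\phi}\Big)_{\!\gamma}=\frac J{a^2},\qquad\text{where}\quad J=\frac{PQ+(n+1)T\chi}{\phi},
\]
and
\[
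\phi^2\frac{dJ}{d\phi}=(2n-1)P^2+n(n-2)\chi P+(n^2-1)T\chi\ge0 .
\]
Thus $J$ is nondecreasing, and
\[
\frac{PQ}\phi\int_\gamma^0a^{-2}\le J\int_\gamma^0a^{-2}\le\int_\gamma^0\frac J{a^2}=\frac P{a\phi}.
\]
As $P>0$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} for $\kappa<0$]
By \eqref{graph}, convexity means $\gamma_{ij}\le f(\sigma_{ij}+\gamma_i\gamma_j)$. Since $\hat f>f$, the same graph is strictly convex in a hemisphere of $\hat g$. Convexity also gives $\omega^{-2}\gamma^i\gamma^j\gamma_{ij}\le f|D\gamma|^2$. Formula \eqref{A1} holds for $\int\hat H\,d\hat\mu$ with $\hat a,\hat\chi$ in place of $a,\chi$. Subtracting the two formulas and using Lemma \ref{ode}, we get
\begin{equation}\label{sub}
\Big(A_{1,\phi}(M)-n\int_{\Sn}\chi\Big)-\Big(\int_M\hat H\,d\hat\mu-n\int_{\Sn}\hat\chi\Big)\ge-\int_{\Sn}(b_\gamma+fb)|D\gamma|^2\ge0 .
\end{equation}

Define $\hat v$ by $\hat v_\gamma=\hat a\hat\phi^2$, and let $\gamma_\sharp<0$ be the value at which $\hat v$ equals its mean over the graph. A subscript $\sharp$ denotes evaluation at $\gamma_\sharp$. By (K4), $\int_M\hat H\,d\hat\mu\ge n\omega_n\hat\chi_\sharp$. Consider the gaps between $\chi$, $\hat\chi$ and their tangent lines:
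\begin{align*}
\cD&:=\chi_\sharp+\dot\chi_\sharp(v-v_\sharp)-\chi=(n-1)\int_{\gamma_\sharp}^\gamma a\Big(\frac{\phi^2}{\phi_\sharp^2}-1\Big),\\
\hat\cD&:=\hat\chi_\sharp+\Big(\frac{d\hat\chi}{d\hat v}\Big)_{\!\sharp}(\hat v-\hat v_\sharp)-\hat\chi=(n-1)\int_{\gamma_\sharp}^\gamma\hat a\Big(\frac{\hat\phi^2}{\hat\phi_\sharp^2}-1\Big).
\end{align*}
Here we used \eqref{chi} and $d\hat\chi/d\hat v=(n-1)\hat\phi^{-2}-nR^{-2}$. By Lemma \ref{ode}, $\hat a\ge a$ and $(\log\hat\phi)_\gamma>(\log\phi)_\gamma>0$. Hence $\hat\cD>\cD$ on both sides of $\gamma_\sharp$. Now \eqref{sub} yields
\[
A_{1,\phi}(M)\ge n\int_{\Sn}(\chi+\hat\cD)\ge n\int_{\Sn}(\chi+\cD)
=n\omega_n\big(\chi_\sharp+\dot\chi_\sharp(v_*-v_\sharp)\big)\ge n\omega_n\chi(r_*),
\]
where the last step uses the concavity of $\chi$ in $v$. Equality forces $\gamma\equiv\gamma_\sharp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
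For $\alpha\le1$ the function $f^{\alpha-1}$ is nonincreasing, so
\[
V^\alpha_\phi(\Omega)-V_\phi^\alpha(B(r_*))=\int\big(f^{\alpha-1}-f^{\alpha-1}(r_*)\big)\big(\mathbf 1_\Omega-\mathbf 1_{B(r_*)}\big)\,dv\,d\sigma\le0 .
\]
Thus $r_{(\alpha)}\le r_*$. Since $F$ and $\chi$ are increasing, the first assertion follows. Under the ambient hypotheses of Theorem A(iii), we have $m\ge0$ by \eqref{P}, and $0\le f\eta\le\min\{1,f^2\}\le f$, which gives \eqref{stab}. Finally, static convex graphs are convex because $\phi''>0$.
\end{proof}

\end{document}
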